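\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{\bf An elementary proof that percolation on finite transitive graphs
has a non-trivial phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
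\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hutchcroft and Tointon
that bounded-degree finite quasitransitive graphs with diameter
$O(|V|/(\log|V|)^a)$ have a giant percolation cluster at some $p$ bounded away
from $1$. The proof gives the optimal exponent $a=1$ conjectured by Benjamini.
It rests on two lemmas. The first says that a vertex can be merged with one of
its neighbours without increasing a given connection probability, provided that
the edges at that vertex are slightly weakened. The second says that a finite
graph with no tripod at a given scale lies close to two geodesics. These lemmas
take the place of the Gaussian free field, of Peierls arguments, and of the
structure theory of approximate groups.
\end{abstract}

\section{Introduction}

\textbf{Bernoulli bond percolation} on a graph $G=(V,E)$ is the random subgraph
obtained by declaring each edge \textbf{open} with probability $p$,
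independently of all other edges. Its law is denoted by $\P_p$, and its
connected components are called \textbf{clusters}. The first question to ask
about an infinite graph is whether an infinite cluster appears at some $p<1$.
Benjamini and Schramm \cite{BS} conjectured that this happens on every
quasitransitive graph of superlinear growth, and their conjecture was proved by
Duminil-Copin, Goswami, Raoufi, Severo, and Yadin \cite{DGRSY}.

On a finite graph one asks instead for a \emph{giant} cluster, meaning one that
contains a fixed proportion of the vertices. For $\alpha,q\in(0,1)$, set
\[
p_c(G,\alpha,q)=\inf\bigl\{p\in[0,1]:\P_p(\text{some cluster has at least
$\alpha|V|$ vertices})\ge q\bigr\}.
\]
Benjamini \cite{Ben} conjectured that $p_c(G,\alpha,q)$ is bounded away from $1$
over vertex-transitive graphs of bounded degree with
$\diam(G)=O(|V|/\log|V|)$. Early progress covered expanders \cite{ABS} and
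certain Abelian Cayley graphs \cite{MP}. Hutchcroft and Tointon
\cite[Theorem 1.2]{HT} then treated general graphs, with $\log|V|$ replaced by
$(\log|V|)^a$ for a large absolute constant $a$. Their theorem applies to all
\textbf{$n$-quasitransitive} graphs, that is, graphs whose vertices fall into at
most $n$ orbits of $\Aut(G)$. We give a simple proof of that theorem with $a=1$.

\begin{theorem}\label{thm:main}
Let $k,n\ge1$, $\lambda>0$ and $\alpha,q\in(0,1)$. There is a constant
$\eps=\eps(k,n,\lambda,\alpha,q)>0$ such that $p_c(G,\alpha,q)\le1-\eps$ for
every finite $n$-quasitransitive graph $G=(V,E)$ with degrees at most $k$ and
\begin{equation}\label{eq:diam}
\diam(G)\le\frac{\lambda|V|}{\log|V|}.
\end{equation}
In fact, with $C=20000$, we may take
\begin{equation}\label{eq:eps}
\eps=\min\Bigl\{\exp\bigl[-C(k+1)^{n-1}(n+\lambda)\bigr],\
(1-\alpha)^2(1-q)^2\Bigr\}.
\end{equation}
\end{theorem}

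Note that $\eps$ does not depend on the degree when $G$ is transitive. The
logarithm in \eqref{eq:diam} cannot be replaced by a function of smaller order,
as is shown by the tori $(\Z/L\Z)\times(\Z/m\Z)$ with $m=o(\log L)$; see
\cite[Section 3.1]{HT}.

\subsection{About the proof}

Call $A_1,\dots,A_\ell$ a \textbf{doubling sequence} if the $A_i$ are non-empty
proper subsets of $V$ and $|A_{i+1}|\ge2|A_i|$ for each $i<\ell$. The argument
is organised around the quantity
\[
\Lambda(G)=\max\Biggl\{\sum_{i=1}^{\ell}\frac1{|\partial A_i|}:
A_1,\dots,A_\ell\text{ is a doubling sequence}\Biggr\},
\]
where $\partial A$ is the set of edges with exactly one endpoint in $A$.

\begin{itemize}
\item In Section \ref{sec:perc} we show that, in any finite connected graph, two
given vertices are connected with probability at least $1-\sqrt{1-p}$ once
$1-p\le e^{-16\Lambda(G)}$. We contract the graph, one edge at a time, until
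only those two vertices remain. At each step we weaken some edges so that the
connection probability does not go up (Lemma \ref{lem:contract}), and
$\Lambda(G)$ controls the total amount by which any edge is weakened.

\item In Section \ref{sec:geom} we bound $\Lambda(G)$ for quasitransitive
graphs. A standard averaging argument reduces this to bounding the sum of the
reciprocals of the volumes of balls. As long as the graph contains tripods,
roughly tripling the radius multiplies the volume by at least four. Once it does
not, the graph lies close to two geodesics (Lemma \ref{lem:geodesics}), and
balls of radius $r$ have volume at least of order $r|V|/\diam(G)$.

\item In Section \ref{sec:proof} we combine these estimates.
\end{itemize}

No outside result is used in the proof of Theorem \ref{thm:main}.

\subsection{Discussion of earlier work}

\noindent\textbf{Percolation and isoperimetry.} The proof in \cite{HT} combines
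the Gaussian free field method of \cite{DGRSY}, an analysis of nilpotent groups,
and the structure theory of Breuillard, Green, and Tao \cite{BGT} and of Tessera
and Tointon \cite{TT1}. The probabilistic tools have since been simplified.
Easo, Severo, and Tassion \cite{EST} bounded the number of minimal cutsets by
constructing a random one. In 2026 an AI-generated argument did the same under
much weaker isoperimetric assumptions, using a variant of Karger's contraction
algorithm \cite{Kar} that always merges a \emph{smallest} block. (We rely on the
account in \cite[Section 1.3]{HST}, where this work is cited as [Cut26a,
Cut26b].) Hartarsky, Severo, and Teixeira \cite{HST} extended that argument to
weighted graphs through a Peierls argument over \emph{cohesive} cutsets.

Their paper is the closest to ours. Up to constants, Proposition
\ref{prop:perc} is a case of \cite[Theorem 1.1]{HST}, and the rule of merging a
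smallest block belongs to the work just described. The shortest existing route
to Theorem \ref{thm:main} that we know of would be to combine
\cite[Theorem 1.1]{HST} with growth estimates from the structure theory
\cite{TT1,TT2}. This should also give $a=1$, although we have not seen it
recorded. Our contribution on the probabilistic side is Lemma
\ref{lem:contract}, which compares connection probabilities directly. It removes
the sum over cutsets, the notion of cohesion, the coupling with exponential
clocks, and the lower bound on the probability that the algorithm outputs a
given cutset.

\medskip

\noindent\textbf{Growth of transitive graphs.} The averaging argument in Section
\ref{subsec:iso} goes back to Babai and Szegedy \cite{BSz} and to Coulhon and
Saloff-Coste \cite{CSC}. The observation that tripods force growth with exponent
$\log_34$ is due to Benjamini, Finucane, and Tessera \cite{BFT}, who work with
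\emph{$3$-carets} and pair them with the construction of a long geodesic cycle.
A different elementary approach to nearly one-dimensional transitive graphs is
that of DeVos and Mohar \cite{DM}. Our contribution on the geometric side is
Lemma \ref{lem:geodesics}, which holds at every scale in every finite connected
graph and lets us dispense with the structure theory.

\subsection{Notation}

Throughout, $G=(V,E)$ is a finite connected graph with at least two vertices.
(Connectivity follows from \eqref{eq:diam}, and a single vertex needs no
discussion.) The graph distance is $d$, and $B(x,r)=\{y:d(x,y)\le r\}$. A
\textbf{geodesic} is a shortest path between two vertices. The cluster of $x$ is
$K_x$, and $\{x\lra y\}$ is the event that $y\in K_x$. Logarithms are natural
unless a base is shown.

\section{Connection probabilities via contraction}\label{sec:perc}

This section proves the following estimate, which requires no symmetry.

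\begin{proposition}\label{prop:perc}
If $1-p\le e^{-16\Lambda(G)}$ then $\P_p(x\lra y)\ge1-\sqrt{1-p}$ for all
$x,y\in V$.
\end{proposition}

The proof passes through percolation on weighted multigraphs. Given positive
weights $w$ on the edges, let $\P_w$ be the law under which each edge $e$ is
open with probability $1-e^{-w(e)}$, independently of the others. A set of edges
of total weight $W$ then contains an open edge with probability $1-e^{-W}$.

\begin{lemma}[Contraction]\label{lem:contract}
Let $x,y,z$ be distinct vertices of a finite loopless multigraph with weights
$w$, and suppose that the edges at $z$ have total weight $W>2$. Define $w'$ by
multiplying the weight of every edge at $z$ by $1-2/W$ and keeping all other
weights. Then there is an edge $f$ at $z$ such that
\[
\P_{w'}(x\lra y\mid f\text{ is open})\le\P_w(x\lra y).
\]
\end{lemma}

\begin{proof}
It is enough to prove the averaged inequality
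\begin{equation}\label{eq:average}
\sum_{f\text{ at }z}\frac{w(f)}{W}\,\P_{w'}(x\lra y\mid f\text{ is open})
\le\P_w(x\lra y).
\end{equation}
The edges not at $z$ have the same law under all of these measures, so we may
fix their states. If they already connect $x$ to $y$ then both sides equal $1$.
Otherwise, let $X$ and $Y$ be the sets of edges joining $z$ to the clusters of
$x$ and of $y$, respectively, in the configuration with $z$ removed. These sets
are disjoint, and $x\lra y$ if and only if each of them contains an open edge.

Write $sW$ and $tW$ for the total $w$-weights of $X$ and $Y$, so that
$s+t\le1$. By symmetry we may assume that $t\le s$. Put $h=W-2$, so that $X$ and
$Y$ have $w'$-weights $sh$ and $th$. Forcing $f$ to be open creates a new
connection exactly when $f$ lies in one of the two sets, that set had no open
edge, and the other set has one. Thus \eqref{eq:average} reads
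\[
(1-e^{-sh})(1-e^{-th})+se^{-sh}(1-e^{-th})+te^{-th}(1-e^{-sh})
\le(1-e^{-sh-2s})(1-e^{-th-2t}).
\]
Multiplying by $e^{(s+t)h}$ and setting $u=e^{sh}-1$ and $v=e^{th}-1$, this
becomes
\begin{equation}\label{eq:uv}
uv+sv+tu\le(u+1-e^{-2s})(v+1-e^{-2t}).
\end{equation}
We have $1-e^{-2s}\ge2s-2s^2$ and $1-e^{-2t}\ge2t-2t^2$. We also have $t\le1/2$,
and $tu\ge sv$ by convexity of the exponential. The right side of \eqref{eq:uv}
therefore exceeds the left by at least
\[
(1-2s)sv+(1-2t)tu\ \ge\ 2(1-s-t)sv\ \ge\ 0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:perc}]
We may assume that $x\ne y$ and $p<1$. Write $\Lambda=\Lambda(G)$ and
$p=1-e^{-\beta}$, so that $\beta\ge16\Lambda$. We maintain a partition of $V$
into \emph{blocks}, together with weights $w$ on $E$. Identifying each block to
a point and discarding loops gives a weighted multigraph. Let $\tau$ be the
probability that the blocks of $x$ and $y$ are connected in this multigraph. We
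start with singleton blocks and $w\equiv\beta$, so that initially
$\tau=\P_p(x\lra y)$.

Call a block \emph{free} if it contains neither $x$ nor $y$. As long as there is
a free block, \emph{select} a free block $A$ with the fewest vertices and apply
Lemma \ref{lem:contract} with $z=A$. Replace $w$ by $w'$, and merge $A$ with the
block at the other end of $f$. Since this merger has the same effect as
conditioning $f$ to be open, the step does not increase $\tau$.

The selected blocks that contain a given vertex form a doubling sequence.
Indeed, a selected block is merged either with a free block at least as large as
itself, or with the block of $x$ or $y$, in which case none of its vertices lies
in a selected block again.

We now check by induction that every step can be carried out and that all
weights stay in $[\beta/2,\beta]$. Suppose that this is so up to the selection
of $A$. The total weight $W$ of $\partial A$ then satisfies
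\[
W\ge\tfrac12\beta|\partial A|\ge8\Lambda|\partial A|\ge8,
\]
so the lemma applies. The step lowers the weight of each edge of $\partial A$ by
at most $2\beta/W\le4/|\partial A|$, and changes no other weight. An edge is
thus affected only by selected blocks that contain one of its two endpoints. By
the previous paragraph and the definition of $\Lambda$, its total loss so far is
at most $2\cdot4\Lambda\le\beta/2$. This completes the induction.

Each merger involves a free block, so $x$ and $y$ always lie in different
blocks, and the procedure ends when these are the only two blocks. As $G$ is
connected, they are joined by an edge, whose weight is at least $\beta/2$. The
final value of $\tau$ is therefore at least $1-e^{-\beta/2}=1-\sqrt{1-p}$, and
hence so is its initial value.
\end{proof}

\section{Isoperimetry and growth in quasitransitive graphs}\label{sec:geom}

In this section $G$ is $n$-quasitransitive with degrees at most $k$. We write
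\[
D=\diam(G),\qquad M=(k+1)^{n-1},\qquad g(r)=\min_{x\in V}|B(x,r)|.
\]
Our aim is to bound $\Lambda(G)$ by means of the following two propositions.

\begin{proposition}\label{prop:iso}
We have $\displaystyle\Lambda(G)\le9M\sum_{r=0}^{D-1}\frac1{g(r)}$.
\end{proposition}

\begin{proposition}\label{prop:growth}
We have $\displaystyle\sum_{r=0}^{D-1}\frac1{g(r)}\le128n+\frac{16D\log D}{|V|}$.
\end{proposition}

We first record how quasitransitivity will be used. If an edge joins two orbits
of $\Aut(G)$, then every vertex of either orbit has a neighbour in the other.
Since $G$ is connected and has at most $n$ orbits, every vertex is within
distance $n-1$ of every orbit. A ball of radius $n-1$ has at most $M$ vertices,
so
\begin{equation}\label{eq:orbit}
\text{every orbit has at least $|V|/M$ vertices.}
\end{equation}
Moreover, every ball of radius $r+n-1$ contains an image of $B(x,r)$ under an
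automorphism, so
\begin{equation}\label{eq:balls}
|B(x,r)|\le g(r+n-1)\qquad\text{for all $x\in V$ and $r\ge0$.}
\end{equation}

\subsection{From growth to isoperimetry}\label{subsec:iso}

\begin{lemma}\label{lem:CSC}
If $A\subseteq V$ and $g(r)\ge2|A|$ then $|A|\le2Mr|\partial A|$.
\end{lemma}

\begin{proof}
For each $x\in V$, choose $y$ uniformly from $B(x,r)$ and then choose a geodesic
from $x$ to $y$ uniformly. Let $L(z)$ be the expected number of these $|V|$
paths that contain $z$ as a non-final vertex. The function $L$ is constant on
orbits and $\sum_zL(z)\le r|V|$, so $L\le Mr$ by \eqref{eq:orbit}. A path that
starts in $A$ ends outside $A$ with probability at least $1/2$. When it does,
one of its non-final vertices is an endpoint in $A$ of an edge of $\partial A$.
There are at most $|\partial A|$ such endpoints, so $|A|/2\le Mr|\partial A|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:iso}]
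Suppose that $1\le|A|\le|V|/2$. Since $g$ is non-decreasing and $g(D)=|V|$, the
least $r$ with $g(r)\ge2|A|$ equals the number of $r\in\{0,\dots,D-1\}$ with
$g(r)<2|A|$. Lemma \ref{lem:CSC} therefore gives
\[
\frac1{|\partial A|}\le2M\sum_{r=0}^{D-1}\frac{\mathbf 1(|A|>g(r)/2)}{|A|}.
\]
For each fixed $r$, the sum of $\mathbf 1(|A|>g(r)/2)/|A|$ over the sets $A$ of
a doubling sequence is bounded by a geometric series with total $4/g(r)$. Such a
sequence has at most one set with more than $|V|/2$ vertices, and that set has
$1/|\partial A|\le1$. Hence $\Lambda(G)\le1+8M\sum_{r=0}^{D-1}1/g(r)$, and the
claim follows because $g(0)=1$.
\end{proof}

\subsection{Tripods and geodesics}

\begin{definition}
Let $m\ge2$ be an integer. An \textbf{$m$-tripod} consists of four vertices at
pairwise distances at least $m-1$, one of which, the \textbf{centre}, is within
distance $m$ of the other three.
\end{definition}

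The balls of radius $r$ around the four vertices of a $(2r+2)$-tripod are
disjoint, and they lie in the ball of radius $3r+2$ around its centre. By
\eqref{eq:balls},
\begin{equation}\label{eq:tripod}
g(3r+n+1)\ge4g(r)\qquad\text{whenever $G$ contains a $(2r+2)$-tripod.}
\end{equation}
The next lemma deals with the opposite case. Its proof does not use symmetry.

\begin{lemma}[Two geodesics]\label{lem:geodesics}
If $G$ contains no $m$-tripod, then there are two geodesics, possibly equal,
such that every vertex is within distance $2m$ of one of them.
\end{lemma}

\begin{proof}
Fix a vertex $o$ and write $|z|=d(o,z)$. For each vertex $z$, fix a geodesic
$\gamma_z=(z_0,\dots,z_{|z|})$ from $o$ to $z$. We claim that
\begin{equation}\label{eq:claim}
\text{if $|z|\le|y|$ and $d(z,\gamma_y)>2m$, then $|z|>2m$ and
$d(y_m,z_m)\ge m-1$.}
\end{equation}
The first conclusion holds because $o$ lies on $\gamma_y$. For the second, put
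$h=|z|-m>m$ and note that $d(y_h,z_h)\ge d(y_h,z)-m>m$. The distance
$d(y_i,z_i)$ changes by at most $2$ when $i$ increases by $1$. So if
$d(y_m,z_m)<m-1$, there is some $i\in[m,h]$ with $d(y_i,z_i)\in\{m-1,m\}$. As
$m\le i\le|y|-m$, the vertices $y_{i-m}$ and $y_{i+m}$ are defined. They are at
distance $m$ from $y_i$ and at distance $2m$ from each other. Comparing
distances to $o$ shows that both are at distance at least $m$ from $z_i$. Thus
$y_i,y_{i-m},y_{i+m},z_i$ form an $m$-tripod with centre $y_i$. This
contradiction proves \eqref{eq:claim}.

Now choose $x$ to maximise $|x|$. If every vertex is within distance $2m$ of
$\gamma_x$ we are done. Otherwise, choose $y$ to maximise $|y|$ among the
vertices with $d(y,\gamma_x)>2m$. Suppose that some vertex $z$ is at distance
more than $2m$ from both $\gamma_x$ and $\gamma_y$. Then $|z|\le|y|\le|x|$, and
\eqref{eq:claim} applies to each of the three pairs formed from $x,y,z$. It
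shows that $o,x_m,y_m,z_m$ form an $m$-tripod with centre $o$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
Define $r_0=0$ and $r_{j+1}=3r_j+n+1$, so that $r_{j+1}-r_j=(n+1)3^j$. Let $J$
be the least $j$ for which $G$ contains no $(2r_j+2)$-tripod, which exists since
$G$ is finite, and put $m=2r_J+2$. We split the sum at
$r_{J+3}=27r_J+13(n+1)$.

\medskip

\textbf{Small radii.} By \eqref{eq:tripod} we have $g(r_j)\ge4^j$ for $j\le J$,
and hence $g(r_j)\ge4^{j-2}$ for $j\le J+2$. It follows that
\[
\sum_{0\le r<r_{J+3}}\frac1{g(r)}\le\sum_{j=0}^{J+2}\frac{(n+1)3^j}{4^{j-2}}
\le64(n+1)\le128n.
\]

\textbf{Large radii.} Suppose that $r_{J+3}\le r<D$, and put
$s=\lceil r/4\rceil$. Then $2m\le s\le D$ and $2s+n-1\le r$. Take the two
geodesics from Lemma \ref{lem:geodesics} and mark every $s$th vertex of each,
beginning with the first. There are at most $2(D/s+1)\le4D/s$ marked vertices,
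and every vertex of $G$ is within distance $2m+s\le2s$ of one of them. By
\eqref{eq:balls},
\[
|V|\le\frac{4D}{s}\,g(2s+n-1)\le\frac{16D}{r}\,g(r).
\]
These radii therefore contribute at most
$(16D/|V|)\sum_{2\le r<D}1/r\le16D\log D/|V|$ to the sum.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Keep the notation of Section \ref{sec:geom}. Since $D<|V|$, the hypothesis
\eqref{eq:diam} gives $D\log D\le\lambda|V|$. Propositions \ref{prop:iso} and
\ref{prop:growth} then yield
\[
16\Lambda(G)\le144M(128n+16\lambda)\le CM(n+\lambda).
\]
Let $\eps$ be as in \eqref{eq:eps} and let $p=1-\eps$. Then
$1-p\le e^{-16\Lambda(G)}$, so Proposition \ref{prop:perc} shows that
$\E_p|V\setminus K_x|\le\sqrt\eps\,|V|$ for every vertex $x$. By Markov's
inequality,
\[
\P_p\bigl(|K_x|<\alpha|V|\bigr)\le\frac{\sqrt\eps}{1-\alpha}\le1-q.
\]
Hence $p_c(G,\alpha,q)\le1-\eps$.
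\end{proof}

\begin{remark}[Probability tending to one]
As in \cite{HT}, a sharp-threshold theorem upgrades Theorem \ref{thm:main} to a
statement that holds with high probability. Let $F(p)$ be the probability of an
increasing event, and let $I(p)$ be the largest probability that an edge is
pivotal for it. Talagrand's inequality \cite[Corollary 1.2]{Tal} gives
$F'\ge cF(1-F)\log(1/I)$ for an absolute constant $c>0$. Apply this to the event
that some cluster has at least $\alpha|V|$ vertices. By \eqref{eq:orbit}, every
orbit of edges has at least $|V|/(2M)$ elements, so Russo's formula also gives
$F'\ge I|V|/(2M)$. Using the first bound when $I\le|V|^{-1/2}$ and the second
otherwise, we get $F'\ge\frac c2F(1-F)\log|V|$ once $|V|$ is large in terms of
$M$. Take $\eps$ from Theorem \ref{thm:main} with $q=1/2$, so that
$F(1-\eps)\ge1/2$. Integrating the derivative of $\log(F/(1-F))$ gives
$F(1-\eps/2)\ge1-|V|^{-c\eps/4}$, which tends to $1$ as $|V|\to\infty$.
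\end{remark}

\end{document}
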